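\documentclass[acmsmall,nonacm]{acmart}
\usepackage{booktabs}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\mathrel{\mathsf{U}}}
\newcommand{\nand}{\mathbin{\uparrow}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\AEXP}{\textsf{AEXP(poly)}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\AtEndPreamble{\theoremstyle{acmdefinition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\title{Dynamic Bayesian Networks Can Count: The Complexity of Independence over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamic Bayesian network is a finite template whose unrolling describes a
stochastic process. The conditional independencies among its variables can change
at every step, and one would like to check temporal specifications of this behavior
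on the template itself. For independence read off the \emph{graph}, this problem
was known to be in \PSPACE{} and to be \NP-hard and \coNP-hard. We close the gap:
it is \PSPACE-complete, both for LTL formulas and for B\"uchi automata. Hardness
needs only one marginal independence statement, and one fixed automaton suffices.

For independence in the actual \emph{distribution}, the problem is known to be as
hard as the Skolem problem. We show that its long-run version is decidable, and we
determine its complexity. It is \EXPSPACE-complete for automata. For LTL it is
complete for alternating exponential time with polynomially many alternations. All
our lower bounds come from one construction, which makes the unrolling of a
template run through a binary counter.
\end{abstract}

\maketitle

\section{Introduction}

We determine how hard it is to reason about conditional independence in a Bayesian
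network that is given by a template. Dynamic Bayesian networks (DBNs)
\cite{DK89,KF09} are a standard graphical model for processes in discrete time.
The modeler describes an initial time slice and one generic step. The intended
network is obtained by repeating that step forever. The template is small, but
questions about the model concern its infinite unrolling.

\paragraph{Independence over Time.}
Conditional independence says which observations are relevant to a query, and when
one variable leaks information about another. In a DBN it depends on time: two
variables may be independent at one step, share an ancestor at the next, and then be
independent again. A list of independence statements therefore defines an infinite
word, the \emph{trace}, which records the statements that hold at each step. In the
\emph{structural} trace, independence means d-separation in the unrolled graph. In
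the \emph{stochastic} trace, it means independence in the distribution defined by
the probability tables.

\paragraph{An Open Gap.}
Aghamov, Baier, Ouaknine, Piribauer, Vahanwala and Vialard \cite{ABO25} introduced
the problem of checking these traces against formulas of linear temporal logic (LTL)
and against nondeterministic B\"uchi automata (NBAs). They proved that both
structural problems are in \PSPACE{} and are \NP-hard and \coNP-hard, leaving their
exact complexity open. They also proved that the stochastic problem is at least as
hard as the Skolem problem for linear recurrence sequences, whose decidability is
unknown. To our knowledge these are the best bounds to date.

\paragraph{This paper.}
We settle the structural problems, and we classify the long-run part of the
stochastic ones. Our contributions are the following.
\begin{itemize}
\item \emph{Structural model checking is \PSPACE-complete}
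(Theorem~\ref{thm:main}). This holds for LTL and for NBAs. The hard instances use a
single statement $x\indep y$ with no conditioning, and templates of in-degree two.
They violate a known tractability condition by exactly one edge. The automaton can
be fixed and deterministic.

\item \emph{Fixed formulas fill the polynomial hierarchy}
(Theorem~\ref{thm:fixed}). Each fixed LTL formula gives a problem in the hierarchy,
and every level has a fixed formula that is hard for it. Unless the hierarchy
collapses, no single formula is as hard as our single automaton.

\item \emph{Long-run stochastic independence has an exact complexity}
(Theorem~\ref{thm:stoch}). The question whether a specification holds infinitely
often is \EXPSPACE-complete for NBAs and \AEXP-complete for LTL. Here \AEXP{} is the
class of problems solved by alternating machines in time $2^{n^{O(1)}}$ with
$n^{O(1)}$ alternations.
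\end{itemize}
We do not decide the unrestricted stochastic problem. It is decidable if and only if
the Skolem problem is (Remark~\ref{rem:skolem}).

\section{About Shared Ancestors and Counting, Informally}

\paragraph{A Value That Travels.}
Two variables are marginally d-connected exactly when they share an ancestor.
Suppose that a variable $x$ is carried unchanged from each slice to the next. At
time $0$, and only then, it also feeds two rings of variables, of lengths $2$ and
$3$. At each step the content of a ring moves one place forward. Let $y$ read place
$1$ of the first ring and place $0$ of the second. Then $x$ and $y$ share an
ancestor at time $t$ if and only if $t$ is odd or a multiple of $3$. Dependence
follows the pattern $110101\,110101\cdots$.

\paragraph{Many Rings, in the Wrong Order.}
With rings of many prime lengths, time runs through exponentially many tuples of
residues. Asking whether one of them has a given property is an \NP{} question.
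Nested quantifiers need more: the assignments must come in \emph{order}, so that
those with a common prefix are adjacent. Tuples of residues do not seem to come in
any useful order, since every coordinate changes at every step.

\paragraph{Recovering the Counter.}
The residues of $t$ do determine its binary digits, and the conversion can be done
by formulas of logarithmic depth. A marginal independence statement cannot evaluate
such a formula. It can, however, \emph{spell out} the leaves of the formula over
several consecutive steps, because each leaf depends on only one residue. The
specification then evaluates what has been spelled out. An LTL formula does so with
nested until operators, and a finite automaton does so by multiplying permutations.
Once the counter is available, the same device, applied a second time, evaluates a
quantified Boolean formula.

\section{Preliminaries on Networks and Specifications}

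\subsection{Templates and Networks}

A \emph{template} consists of a finite set $V$ of variables and three relations on
$V$: the \emph{initial} edges $E_0$, the \emph{slice} edges $E_=$, and the
\emph{step} edges $E_+$. The relations $E_0$ and $E_=$ are acyclic. The
\emph{unrolling} is the directed acyclic graph on $V\times\Nat$ with the edges
\[
\begin{array}{ll}
(u,0)\to(v,0) & \text{for } (u,v)\in E_0,\\
(u,t)\to(v,t) & \text{for } (u,v)\in E_= \text{ and } t\ge 1,\\
(u,t)\to(v,t+1) & \text{for } (u,v)\in E_+ \text{ and } t\ge 0.
\end{array}
\]
The set $V\times\{t\}$ is \emph{slice} $t$. Every node counts as its own ancestor.

A \emph{DBN} is a template with a finite domain for each variable and with explicit
tables of rational conditional probabilities. Each variable has one table for slice
$0$ and one for all later slices. The valuations of the successive slices form a
finite Markov chain.

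\subsection{Independence and Traces}

A \emph{statement} has the form $X\indep Y\mid Z$, with $X,Y,Z\subseteq V$ pairwise
disjoint. We write $X_t$ for $X\times\{t\}$. The statement holds
\emph{stochastically} at time $t$ if $X_t$ and $Y_t$ are conditionally independent
given $Z_t$. It holds \emph{structurally} at time $t$ if $Z_t$ d-separates $X_t$
from $Y_t$ in the unrolling \cite{Pearl88}.

We use the standard description of d-separation by walks \cite{Shachter98}. A walk
may repeat nodes and may traverse edges in either direction. An inner occurrence of
a node is a \emph{collider} if both adjacent edges of the walk point into it. A walk
is \emph{active} if its colliders are in $Z_t$ and its other inner occurrences are
not. Then d-separation means that no active walk joins $X_t$ to $Y_t$. For
$Z=\emptyset$, it means that no node of $X_t$ shares an ancestor with a node of
$Y_t$.

\paragraph{The Problems.}
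Given $r$ statements, the \emph{trace} is the infinite word over $\{0,1\}^r$ whose
letter at time $t$ lists their truth values. A \emph{specification} is an NBA over
this alphabet, or an LTL formula over $r$ atoms built with Boolean connectives, next
($\bigcirc$) and until ($\mathsf{U}$). It \emph{holds at time $t$} if it accepts the
suffix that starts at $t$. \emph{Model checking} asks whether it holds at time $0$.
\emph{Long-run model checking} asks whether it holds at infinitely many times.
Hardness is always under polynomial-time many-one reductions.

\subsection{Quantified Formulas}

We write quantified Boolean formulas in the form $\Psi=\Psi_k$, where
\[
\Psi_0=\varphi(z_1,\dots,z_k),\qquad \Psi_j=\exists z_j\,\neg\Psi_{j-1}.
\]
Each $z_j$ is a block of $b$ Boolean variables, and $\varphi$ is in conjunctive or
disjunctive normal form. We assume $2\le kb\le|\Psi|$. Any prenex formula with such
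a matrix can be put in this form by adding dummy variables and, if needed, negating
the matrix. So deciding the truth of $\Psi$ is \PSPACE-complete under
logarithmic-space reductions, even for $b=1$. For fixed $k$ it is
$\Sigma^p_k$-complete \cite{SM73,Wrathall76}.

\section{The Structural Trace}

\subsection{Reading the Trace without Unrolling}

Membership in \PSPACE{} is due to \cite{ABO25}. We give a proof in a form that also
serves in Sections~\ref{sec:fixed} and~\ref{sec:stoch}. The point is that one binary
relation summarizes the whole past.

\begin{lemma}[Random Access]\label{lem:access}
Let $\tau$ be a structural trace of a template with $n$ variables, and let
$P=(n^2+2)!$. Then $\tau(t+P)=\tau(t)$ for all $t\ge P$. Moreover, $\tau(t)$ is
computable in polynomial time when $t$ is given in binary.
\end{lemma}

\begin{proof}
Let $R_t$ be the set of pairs $(u,v)$ such that $(u,t)$ and $(v,t)$ share an
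ancestor. Write $A(u,v)$ if a step edge followed by zero or more slice edges leads
from $u$ to $v$. Let $B$ be the set of pairs that share an ancestor in $(V,E_=)$. A
common ancestor lies either in the current slice or in an earlier one, so
\begin{equation}\label{eq:rec}
R_{t+1}=B\cup\{(v,v')\mid A(u,v)\text{ and }A(u',v')\text{ for some }(u,u')\in R_t\}.
\end{equation}
After adding one constant coordinate, this is the iteration of a Boolean matrix $M$
of dimension $m=n^2+1$. Hence repeated squaring computes $R_t$. Any Boolean
$m\times m$ matrix satisfies $M^{t+P}=M^t$ when $t\ge(m-1)^2+1$ and $P$ is a multiple
of $1,\dots,m$ \cite{Schwarz70}.

The letter $\tau(0)$ is computed directly. It remains to compute $\tau(t+1)$ from
$R_t$, by a procedure that does not depend on $t$. Consider an active walk between
nodes of slice $t+1$. It cannot visit later slices, since it would have a collider
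there. An excursion into earlier slices has no inner collider, so it has the form
\[
(v,t+1)\leftarrow(u,t)\leftarrow\cdots\leftarrow\cdot\to\cdots\to(u',t)\to(v',t+1).
\]
Given its first and last edges, such an excursion exists if and only if
$(u,u')\in R_t$. We can therefore test d-separation in a finite graph. This graph
consists of slice $t+1$ with its edges, the nodes of slice $t$ with their step edges,
and one fresh common parent of $(u,t)$ and $(u',t)$ for each $(u,u')\in R_t$.
\end{proof}

\begin{lemma}[Checking a Long Lasso]\label{lem:lasso}
Let $\tau(t+P)=\tau(t)$ for all $t\ge P$. Let $\lambda$ bound the size of a
specification and the number of digits of $P$. Suppose that, for $t<2P$, whether a
given bit of $\tau(t)$ is $1$ can be decided in co-nondeterministic time
$\lambda^{O(1)}$. Given $P$ and $t<2P$, whether the specification holds at $t$ can be
decided
\begin{enumerate}
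\item in space $\lambda^{O(1)}$, for an NBA;
\item in alternating time $\lambda^{O(1)}$ with $O(|\chi|)$ alternations, for an LTL
formula $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep positions below $2P$ by subtracting $P$ whenever necessary. For (1), guess a
reachable accepting cycle in the product of the automaton with these positions, and
apply Savitch's theorem. For (2), evaluate $\chi$ from the top down. The formula
$\alpha\U\beta$ holds at $t$ if and only if there is $t'\in[t,t+2P)$ such that $\beta$
holds at $t'$ and $\alpha$ holds throughout $[t,t')$. Negation exchanges existential
and universal states. Each operator and each atom costs a bounded number of
alternations.
\end{proof}

\subsection{Templates That Keep Time}

We now isolate the periodic behavior that our lower bounds use.

\begin{definition}[Clock]
A \emph{clock} $C$ is a finite list of pairs $(a,m)$ with $0\le a<m$. Its \emph{size}
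is the sum of the moduli $m$. We identify $C$ with the infinite word in which
$C(t)=1$ if and only if $t\equiv a\pmod m$ for some pair $(a,m)$ of the list.
\end{definition}

\begin{lemma}[Rings]\label{lem:rings}
From a clock $C$ one can build, in time polynomial in its size, a template with
variables $x,y$ such that $(x,t)$ and $(y,t)$ share an ancestor if and only if
$C(t)=1$. The unrolling has in-degree at most two, and $E_0$ consists of $E_=$ and one
further edge.
\end{lemma}

\begin{proof}
Take variables $x,y,z$, with a step edge $x\to x$. For each pair $(a,m)$ take fresh
variables $c_0,\dots,c_{m-1}$, with step edges $c_i\to c_{(i+1)\bmod m}$ and a slice
edge $z\to c_0$. Join the variables $c_a$ of all the rings to $y$ by a binary tree of
slice edges directed towards $y$, using fresh inner variables. Finally put
$E_0=E_=\cup\{(x,z)\}$.

The ancestors of $(x,t)$ are the nodes $(x,s)$ with $s\le t$. The only edge leaving
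this chain is $(x,0)\to(z,0)$. From $(z,0)$, the ring nodes that can be reached are
exactly the nodes $(c_{s\bmod m},s)$. The inner variables of the tree have no step
edges. Hence $(y,t)$ can be reached if and only if $t\equiv a\pmod m$ for one of the
pairs.
\end{proof}

\subsection{The Complexity of Structural Model Checking}

The main technical result is that one clock can present a whole quantified formula
to a small specification.

\begin{proposition}[Clocks Evaluate Quantified Formulas]\label{prop:core}
There are a constant $c$ and a deterministic B\"uchi automaton $\mathcal A$ over
$\{0,1\}$ with the following property. Let $\Psi$ have $k$ blocks of $b$ variables,
and let $D\ge c\log|\Psi|$ be an integer. Then there are
\begin{enumerate}
\item a nonempty clock, paired with an LTL formula $\chi_{k,D}$ over one atom;
\item if $b=1$, a nonempty clock, paired with $\mathcal A$.
\end{enumerate}
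In each pair, if $\Psi$ is true, the specification holds on the clock at time $0$ and
at infinitely many other times. If $\Psi$ is false, it never holds.

The clocks have size $2^{O(D)}$. They are computable from $\Psi$ and $D$ in time
$2^{O(D)}$, and also in space $D^{O(1)}$. The formula $\chi_{k,D}$ is computable from
$k$ and $D$ alone, in time $(k+D)^{O(1)}$.
\end{proposition}

The proof occupies Section~\ref{sec:programs}. We first draw the consequence.

\begin{theorem}[Structural Model Checking]\label{thm:main}
Structural model checking is \PSPACE-complete, both for LTL and for NBAs. Hardness
holds for a single statement $x\indep y$ and for templates as in
Lemma~\ref{lem:rings}. For NBAs it holds with one fixed deterministic automaton.
\end{theorem}

\begin{proof}
Membership follows from Lemmas~\ref{lem:access} and~\ref{lem:lasso}, since
alternating polynomial time equals \PSPACE{} \cite{CKS81}. For hardness, take $\Psi$
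with $b=1$ and apply Proposition~\ref{prop:core} with
$D=\lceil c\log|\Psi|\rceil$. This gives a clock of polynomial size in polynomial
time. By Lemma~\ref{lem:rings}, its bitwise complement is the trace of $x\indep y$.
Exchange the letters $0$ and $1$ in the specification.
\end{proof}

\begin{remark}[One Edge Makes the Difference]
Suppose that $E_0\subseteq E_=$. Then $R_0\subseteq B\subseteq R_1$, and
by~\eqref{eq:rec} the sequence $R_t$ is increasing. The trace is constant from time
$n^2+1$ on, and model checking takes polynomial time. This tractable case is
identified in \cite{ABO25}. Theorem~\ref{thm:main} shows that one initial edge
outside $E_=$ already gives the full complexity.
\end{remark}

\section{Clocks Run Programs}\label{sec:programs}

This section proves Proposition~\ref{prop:core}. We first use several clocks in
parallel, one for each atom of the specification, and merge them at the end.

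\subsection{From Residues to Digits}

A \emph{residue test} is a predicate of $q\in\Nat$ of the form $q\bmod p\in S$, where
$p$ is prime and $S\subseteq\{0,\dots,p-1\}$. Constants are residue tests, and so is
the negation of a residue test. Formulas below have fan-in at most two. The next
lemma is the familiar Chinese remainder conversion \cite{BCH86}.

\begin{lemma}[Counter]\label{lem:counter}
Let $m\ge2$, let $p_1,\dots,p_m$ be the first $m$ primes, and let
$N=p_1\cdots p_m\ge 2^m$. Each binary digit of $q\bmod N$ is computed by a formula of
depth $O(\log m)$ over residue tests modulo these primes. The formulas can be built in
time $m^{O(1)}$, and also in space $(\log m)^{O(1)}$.
\end{lemma}

\begin{proof}
For $a<p_i$, let $c_{i,a}<N$ be congruent to $a$ modulo $p_i$ and to $0$ modulo the
other primes. Each digit of $c_{i,\,q\bmod p_i}$ is a residue test. The sum
$\sigma=\sum_i c_{i,\,q\bmod p_i}$ is congruent to $q$ modulo $N$ and is smaller than
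$mN$. Thus $q\bmod N=\sigma-jN$ for the unique $j<m$ with $0\le\sigma-jN<N$. All
these numbers have $O(m\log m)$ digits. Iterated addition, subtraction and comparison
have formulas of logarithmic depth, constructible in logarithmic space
\cite{Vollmer99}. We try all values of $j$ in parallel.

It remains to compute the constants. We have $c_{i,a}=\beta\prod_{l\ne i}p_l$, where
$\beta<p_i$ is found by arithmetic modulo $p_i$. So every constant is a product of at
most $m+1$ numbers of $O(\log m)$ digits. A balanced tree of multiplications computes
it by a uniform circuit of polynomial size and depth $O(\log^2m)$, hence within both
resource bounds.
\end{proof}

\paragraph{NAND Trees.}
Write $\nand$ for NAND. A formula of depth $\delta$ over residue tests can be
rewritten as a complete binary NAND tree of any depth $D\ge2\delta$, again with
residue tests at the leaves. To do so, push negations to the leaves and use
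\[
\alpha\wedge\beta=(\alpha\nand\beta)\nand(\alpha\nand\beta),\qquad
\alpha\vee\beta=(\alpha\nand\alpha)\nand(\beta\nand\beta).
\]
Then lengthen short branches with $\rho=\neg\rho\nand\neg\rho$. Any leaf of the result
can be found by one walk down the original formula.

\paragraph{Frames.}
Fix $F\ge1$ and write each time as $t=qF+i$ with $0\le i<F$. We call $q$ the number of
the \emph{frame}. Suppose that each position $i$ is assigned a residue test $\rho_i$.
Then the word $qF+i\mapsto\rho_i(q)$ is a clock: the test $q\bmod p\in S$ at position
$i$ contributes the pairs $(aF+i,pF)$ for $a\in S$.

We also use the \emph{origin clock} $O$, made of all pairs $(a,p_iF)$ with
$0<a<p_iF$. The least common multiple of its moduli is $NF$. Hence $O(t)=0$ if and
only if $NF$ divides $t$.

\subsection{Evaluation by Nested Untils}\label{sec:until}

We use the following observation twice.
\begin{quote}
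($*$) If $t^*$ is the first time $\ge t$ at which $\varepsilon$ holds, then
$(\neg\varepsilon)\U\gamma$ holds at $t$ if and only if $\gamma$ holds somewhere in
$[t,t^*]$.
\end{quote}

Apply Lemma~\ref{lem:counter} with $m=kb$. Read the $m$ lowest digits of $q\bmod N$ as
an assignment to $z_k,\dots,z_1$, with $z_1$ the least significant block. Consider the
following $2k+1$ predicates of $q$:
\begin{itemize}
\item $f(q)$: this assignment satisfies $\varphi$;
\item $s_j(q)$, for $0\le j<k$: the $jb$ lowest digits of $q\bmod N$ are all $0$;
\item $e_j(q)$, for $1\le j\le k$: the $jb$ lowest digits of $q\bmod N$ are all $1$.
\end{itemize}
Each has a formula of depth $O(\log|\Psi|)$ over residue tests. For $c$ large enough,
each therefore has a NAND tree of depth $D$.

\paragraph{Inside a Frame.}
Put $F=2^D$. For each of these predicates $\alpha$, let $C_\alpha$ be the clock that
spells out the leaves of its tree, from left to right, in every frame. Add the clocks
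$\sigma_h=\{(0,2^h)\}$ and $\varepsilon_h=\{(2^h-1,2^h)\}$ for $0\le h\le D$. Define
\[
\theta^\alpha_0=C_\alpha,\qquad
\theta^\alpha_h=(\neg\varepsilon_h)\U(\sigma_{h-1}\wedge\neg\theta^\alpha_{h-1}),\qquad
\widehat\alpha=\sigma_D\wedge\theta^\alpha_D .
\]
Let $t$ be a multiple of $2^h$, with $h\ge1$. By ($*$), the formula $\theta^\alpha_h$
holds at $t$ if and only if $\theta^\alpha_{h-1}$ fails at $t$ or at $t+2^{h-1}$. By
induction, it gives the value of the subtree whose leaves occupy $[t,t+2^h)$. So
$\widehat\alpha$ holds exactly at the times $qF$ such that $\alpha(q)$ is true.

\paragraph{Across Frames.}
Now define
\begin{equation}\label{eq:psi}
\psi_0=\widehat f,\qquad
\psi_j=(\neg\widehat{e_j})\U(\widehat{s_{j-1}}\wedge\neg\psi_{j-1}).
\end{equation}
Suppose that $q\bmod N$ is smaller than $2^m$ and is a multiple of $2^{jb}$. We claim
that $\psi_j$ holds at $qF$ if and only if $\Psi_j$ is true for the values of
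$z_{j+1},\dots,z_k$ given by $q\bmod N$.

For $j=0$ this is the definition of $f$. Let $j\ge1$. Since $2^m\le N$, the counter
does not wrap around between the frames $q$ and $q+2^{jb}-1$. The first time $\ge qF$
at which $\widehat{e_j}$ holds is therefore $t^*=(q+2^{jb}-1)F$. Within $[qF,t^*]$, the
formula $\widehat{s_{j-1}}$ holds exactly at the times $(q+z\,2^{(j-1)b})F$ with
$0\le z<2^b$. These correspond to all the values of $z_j$. The claim follows from
($*$) and the induction hypothesis.

Consequently, $\neg O\wedge\psi_k$ holds at $t$ if and only if $NF$ divides $t$ and
$\Psi$ is true. This formula has size $O(kD)$, uses $O(k+D)$ atoms, and depends only on
$k$ and $D$.

\subsection{Evaluation by a Fixed Automaton}

A fixed automaton cannot track the depth of a tree. We replace nesting by
multiplication in the alternating group $A_5$, following Barrington \cite{Bar89}.
Every element of $A_5$ is a commutator \cite{Ore51}. For each $g\in A_5$, fix $a_g$ and
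$b_g$ with $g^{-1}=a_gb_ga_g^{-1}b_g^{-1}$.

Let $u$ be a node of height $h$ in a complete NAND tree. We define a word $W(u,g)$ over
$A_5$ of length $8^h$. For a leaf, it is the letter $g$ if the leaf is true, and the
identity $1$ otherwise. For a node with children $u0$ and $u1$, it is
\[
W(u,g)=g\,1^{8^{h-1}-1}\;W(u0,a_g)\;W(u1,b_g)\;W(u0,a_g^{-1})\;W(u1,b_g^{-1})\;
1^{3\cdot8^{h-1}},
\]
where powers of $1$ denote repeated letters.

\begin{lemma}[Group Words]\label{lem:group}
The product of $W(u,g)$ is $g$ if $u$ is true, and $1$ otherwise. Moreover, a fixed
finite automaton, started in a state given by $g$ and reading the $h$ octal digits of a
position $i$, finds an element $g'$ and one of two alternatives:
\begin{itemize}
\item the letter at $i$ is $g'$;
\item the letter at $i$ is $g'$ or $1$, according to whether a certain leaf is true or
false. Each bit of the address of this leaf depends on just one digit of $i$.
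\end{itemize}
\end{lemma}

\begin{proof}
Argue by induction on $h$. If both children are true, the product is $gg^{-1}=1$.
Otherwise the four recursive factors cancel, and the product is $g$.

The automaton reads the most significant digit first. Its state is a group element $g$
and a flag, which is initially \emph{open}. In an open state, the digits $1,2,3,4$
replace $g$ by $a_g,b_g,a_g^{-1},b_g^{-1}$ and select the children $0,1,0,1$,
respectively. The digit $0$ closes the state and keeps $g$. The digits $5,6,7$ close it
with the element $1$. In a closed state, the digit $0$ keeps the element and any other
digit replaces it by $1$. A closed final state gives the first alternative, and an open
one gives the second.
\end{proof}

\paragraph{Across Frames.}
Let $b=1$. Then $\Psi$ is the value of a NAND tree of depth $k$ whose leaves are the
values of $\varphi$. Fix $g_0\ne1$, and apply Lemma~\ref{lem:counter} with $m=3k$. For
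$i<8^k$, let $\gamma(i)$ be the letter at position $i$ of $W(\mathrm{root},g_0)$. For
$8^k\le i<N$, let $\gamma(i)=1$. The product $\gamma(0)\cdots\gamma(N-1)$ differs from
$1$ if and only if $\Psi$ is true.

For $g\in A_5$, let $\alpha_g(q)$ be the predicate $\gamma(q\bmod N)=g$. It has a formula
of depth $O(\log|\Psi|)$ over residue tests. Indeed, Lemma~\ref{lem:counter} supplies
the digits. The final state of the automaton in Lemma~\ref{lem:group} is computed by a
balanced product of its transition maps. The relevant leaf is computed by one
evaluation of $\varphi$. For $c$ large enough, $\alpha_g$ thus has a NAND tree of depth
$D$.

\paragraph{Inside a Frame.}
Put $F=60\cdot8^D$. Fill frame $q$ with the concatenation of the sixty words
$W(\alpha_g,g)$, in a fixed order, with their leaves evaluated at $q$. Exactly one
$\alpha_g(q)$ is true, so the product of the frame is $\gamma(q\bmod N)$. The letter at
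each position depends on at most one residue test. Hence, for each element of $A_5$, the
times at which it occurs form a clock.

The automaton reads these sixty clocks together with $O$. It rejects unless $O=0$ at the
first position. It then multiplies the letters from that position up to, but excluding,
the next position with $O=0$. It enters an accepting sink if the product differs from
$1$, and a rejecting sink otherwise. This fixed deterministic automaton accepts the
suffix at $t$ if and only if $NF$ divides $t$ and $\Psi$ is true.

\subsection{From Many Clocks to One}

Given clocks $C_1,\dots,C_r$, replace time $t$ by the block
\[
1\,1\,0\;C_1(t)\,0\;C_2(t)\,0\,\cdots\,C_r(t)\,0
\]
of length $L=2r+3$. The resulting word is a clock $C$. Its pairs are $(0,L)$, $(1,L)$,
and $(La+2i+1,Lm)$ for each $(a,m)\in C_i$. The factor $11$ occurs exactly at the
beginnings of blocks, so the formula $\mathit{start}=C\wedge\bigcirc C$ recognizes them.

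\begin{proof}[Proof of Proposition~\ref{prop:core}]
For (1), translate the formula of Section~\ref{sec:until}, which contains no next
operator. Replace the atom $C_i$ by $\bigcirc^{2i+1}C$, and replace each $\alpha\U\beta$
by $(\mathit{start}\to\alpha)\U(\mathit{start}\wedge\beta)$. Conjoin the result with
$\mathit{start}$. For (2), we have $r=61$. The automaton $\mathcal A$ checks that its
input begins with $11$, decodes one block at a time, and simulates the automaton above.
In both cases the new specification holds at $t$ if and only if $LNF$ divides $t$ and
$\Psi$ is true.

The numbers $F$, $L$ and $p_m$ are all $2^{O(D)}$, and so is the size of the clock. To
list its pairs, enumerate the original clocks and the positions of a frame. For each
position, find the residue test by walking down the corresponding tree, using
Lemma~\ref{lem:group} in case (2). Together with Lemma~\ref{lem:counter}, this gives the
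stated time and space bounds.
\end{proof}

\section{What Conditioning Adds}\label{sec:fixed}

So far the specification has evaluated the formulas over residue tests. With a
conditioning set, the network can evaluate them by itself in a single step.

\begin{lemma}[Formulas as Statements]\label{lem:cond}
Let $\alpha$ be a formula over residue tests whose primes are given in unary. In
polynomial time one can build a template and a statement $x\indep y\mid Z$ that fails
structurally at time $t$ if and only if $\alpha(t)$ is true.
\end{lemma}

\begin{proof}
Push negations to the leaves. Build a two-terminal undirected network $H$, using an edge
for each leaf, series composition for $\wedge$, and parallel composition for $\vee$. Its
terminals $x,y$ are connected by edges with true labels if and only if $\alpha$ is true.

Make each vertex of $H$ a variable, and let $Z$ consist of the vertices other than $x$ and
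$y$. For each edge $e=\{v,v'\}$, take a private copy of the template of
Lemma~\ref{lem:rings} for its residue test. Call the two distinguished variables of this
copy $x_e$ and $y_e$. Add $x_e\to v$ and $y_e\to v'$ to both $E_0$ and $E_=$.

The vertices of $H$ have no children in the unrolling. So an active walk can have one of
them as an inner node only at a collider in $Z_t$. Between successive visits to vertices
of $H$ it has no collider, and the two visited nodes share an ancestor. The copies are
disjoint. Hence distinct nodes $(v,t)$ and $(v',t)$ share an ancestor if and only if an
edge of $H$ between $v$ and $v'$ is true at $t$. An active walk from $(x,t)$ to $(y,t)$
therefore gives a connection by true edges. Conversely, a simple path of true edges gives
an active walk.
\end{proof}

\begin{theorem}[Fixed Formulas]\label{thm:fixed}
For each fixed LTL formula, structural model checking is in the polynomial hierarchy. For
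each $k\ge1$, there is a fixed LTL formula for which it is $\Sigma^p_k$-hard.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:access} and~\ref{lem:lasso}(2). For the lower
bound, let $\Psi$ have $k$ blocks. Apply Lemma~\ref{lem:cond} to the $2k+1$ predicates
$f,s_j,e_j$ of Section~\ref{sec:until}, whose formulas have polynomial size. Take the
disjoint union of the resulting templates. In~\eqref{eq:psi}, replace each
$\widehat\alpha$ by the negation of the corresponding statement. The argument given there
applies with $F=1$, and shows that $\psi_k$ holds at time $0$ if and only if $\Psi$ is
true. This formula depends only on $k$.
\end{proof}

\section{Putting the Probabilities Back}\label{sec:stoch}

A distribution on one slice has exponentially many entries. This raises the complexity by
one exponential, and it separates the upper bounds for the two kinds of specification.

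\subsection{The Periodic Part of a Stochastic Trace}

We use the Skolem--Mahler--Lech theorem in the following form \cite{EPSW03}. Let
$\mu_1,\dots,\mu_l$ be distinct nonzero algebraic numbers, no two of which have a root of
unity as their quotient. Let $Q_1,\dots,Q_l$ be complex polynomials. Then the sequence
$j\mapsto\sum_iQ_i(j)\mu_i^j$ is identically zero or has finitely many zeros.

\begin{lemma}[Periodic Part]\label{lem:periodic}
Let $\tau$ be the stochastic trace of an instance of size $n$. There is a word
$\tau^\circ$ of period $P$ that agrees with $\tau$ at all sufficiently large times. The
number $P$ is computable in time $2^{O(n)}$. For $t<2P$, whether a given bit of
$\tau^\circ(t)$ is $1$ can be decided in co-nondeterministic time $2^{O(n)}$.
\end{lemma}

\begin{proof}
The distribution of slice $t$ is a row vector $\pi_t=\pi_0K^t$, where $K$ is a rational
matrix of dimension at most $2^n$. A statement $X\indep Y\mid Z$ holds at $t$ if and only
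if the following number is zero:
\[
u_t=\sum_{\xi,\eta,\zeta}
\bigl(\pi_t(\xi,\eta,\zeta)\,\pi_t(\zeta)-\pi_t(\xi,\zeta)\,\pi_t(\eta,\zeta)\bigr)^2 .
\]
Here $\xi,\eta,\zeta$ range over the valuations of $X,Y,Z$, and $\pi_t$ also denotes its
marginals. This is a homogeneous quartic form in $\pi_t$. So
$u_t=\pi_0^{\otimes4}M^t\beta$, where $M=K^{\otimes4}$ has dimension $d\le2^{4n}$ and
$\beta$ is an integer vector computable in time $2^{O(n)}$.

Put $P=(2d^4)!$. A quotient of nonzero eigenvalues of $M$ has degree at most $d^2$ over
$\mathbb Q$. A root of unity of order $o$ has degree at least $\sqrt{o/2}$. Hence, if such
a quotient is a root of unity, its order divides $P$. It follows that no two distinct
nonzero eigenvalues of $M^P$ have a root of unity as their quotient.

For $0\le t<P$, consider the sequence $v_j=u_{t+(j+1)P}$. Since $P\ge d$, the nilpotent
part of $M$ does not contribute to it. By the Skolem--Mahler--Lech theorem, it is
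identically zero or has finitely many zeros. Set the corresponding bit of $\tau^\circ(t)$
to $1$ in the first case and to $0$ in the second, and extend periodically. Then
$\tau^\circ$ eventually agrees with $\tau$.

By the Cayley--Hamilton theorem for $M^P$, the first case holds if and only if
$v_0=\dots=v_{d-1}=0$. Clear denominators and use repeated squaring. Each of these $d$
tests then asks whether an integer computed by an arithmetic circuit of size $2^{O(n)}$ is
zero. A nonzero integer computed by a circuit of size $s$ has at most $2^{O(s)}$ digits,
so it is nonzero modulo some number with $O(s)$ digits. Such a modulus can be guessed and
checked in time polynomial in $s$.
\end{proof}

\subsection{Exponentially Large Clocks}

A template needs one ring for each pair of a clock. A DBN can instead choose the pair at
random.

\begin{lemma}[Succinct Clocks]\label{lem:succinct}
Let $w\mapsto C_w$ map strings to nonempty clocks of size $2^{|w|^{O(1)}}$, and suppose
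that this map is computable in polynomial space. From $w$ one can build in polynomial time
a DBN with Boolean variables and in-degree at most two, two of its variables $x,y$, and a
number $\Delta$, such that
\[
x\indep y\text{ fails stochastically at time }\Delta+t
\quad\Longleftrightarrow\quad C_w(t)=1 .
\]
\end{lemma}

\begin{proof}
There is a polynomial-space machine that, given $w$ and an index $j$ of polynomial length,
computes the $j$-th pair $(a_j,m_j)$ of $C_w$. If $j$ is too large, it returns the first
pair. Choose $\Delta=2^{|w|^{O(1)}}$ larger than its running time.

In slice $0$, the variable $x$ and the bits of $j$ are independent fair coins. They are
copied unchanged to every later slice. Each slice also stores the configuration of the
machine, a timer that counts up to $\Delta$ and stops there, and a counter. The counter is
$0$ up to time $\Delta$, and is then incremented modulo $m_j$ at each step. At time
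$\Delta+t$ it therefore holds $t\bmod m_j$. Let $y=1$ if and only if $x=1$, the timer has
reached $\Delta$, and the counter equals $a_j$.

All these updates are computed by a Boolean circuit of polynomial size. Make each gate a
variable of the new slice, with a deterministic table. In slice $0$ the gate variables are
constant.

If $C_w(t)=0$, then $y$ is constantly $0$ at time $\Delta+t$, so it is independent of $x$.
If $C_w(t)=1$, then at that time $\Pr(y=1)>0$ and $\Pr(x=0)=1/2$, whereas
$\Pr(x=0,y=1)=0$.
\end{proof}

\begin{theorem}[Long-Run Stochastic Model Checking]\label{thm:stoch}
Long-run stochastic model checking is \EXPSPACE-complete for NBAs and \AEXP-complete for
LTL. Hardness holds for a single statement $x\indep y$, Boolean variables and in-degree
two. For NBAs it holds with one fixed deterministic automaton.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:periodic}, a specification holds infinitely often on $\tau$ if and only
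if it holds on $\tau^\circ$ at some time $t<P$. Guess $t$ and apply Lemma~\ref{lem:lasso}
with $\lambda=2^{O(n)}$. This gives both upper bounds.

For the lower bounds, fix a language in the class under consideration. We associate with
each input $w$ a formula $\Psi_w$ of size $2^{|w|^{O(1)}}$, computable in space
$|w|^{O(1)}$, that is true if and only if $w$ is in the language.
\begin{itemize}
\item For \EXPSPACE, pad $w$ to exponential length and apply the logarithmic-space
reduction from \PSPACE. This gives $\Psi_w$ with $b=1$.
\item For \AEXP, use one block of variables for the choices in each phase of the
alternating machine. Add an innermost existential block for the tableau of the resulting
run, and let the matrix be the Cook--Levin formula. After adding dummy blocks, $k$ is a
fixed polynomial in $|w|$.
\end{itemize}
Choose for $D$ a fixed polynomial in $|w|$ with $D\ge c\log|\Psi_w|$. By
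Proposition~\ref{prop:core} and composition of space-bounded computations, the resulting
clock satisfies the hypotheses of Lemma~\ref{lem:succinct}. The specification is
$\mathcal A$ in the first case. In the second it is $\chi_{k,D}$, which is computable in
time polynomial in $|w|$. As before, exchange $0$ and $1$ in it. The first $\Delta$ letters
of the trace do not affect whether it holds infinitely often, so it does so if and only if
$\Psi_w$ is true.
\end{proof}

\begin{remark}[The Finite Part]\label{rem:skolem}
The Skolem problem asks whether a rational linear recurrence sequence has a zero term.
Suppose that it is decidable. If a sequence $v$ in the proof of Lemma~\ref{lem:periodic} is
not identically zero, we can list its finitely many zeros by querying successive tails. This
standard argument computes a time from which $\tau=\tau^\circ$, so unrestricted stochastic
model checking becomes decidable. The converse is the hardness result of \cite{ABO25}. The
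obstacle to decidability thus lies entirely in the finitely many times at which $\tau$ and
$\tau^\circ$ differ.
\end{remark}

\section{Related Work}

The closest work is \cite{ABO25}. The model-checking problems, the \PSPACE{} upper bound,
the tractable case $E_0\subseteq E_=$ and the Skolem lower bound are theirs.
Theorem~\ref{thm:main} raises their \NP{} and \coNP{} lower bounds to match their upper
bound.

Our construction draws on several classical ideas. Cycles of coprime lengths are the source
of hardness for unary automata in \cite{SM73}. Conversion from residues to digits in
logarithmic depth goes back to \cite{BCH86}, with stronger uniformity in \cite{CDL01}.
Markey and Schnoebelen \cite{MS03} proved that LTL model checking is \PSPACE-hard on a single
grammar-compressed path, and~\eqref{eq:psi} follows the same idea of laying out assignments
along a word. The use of Barrington's construction \cite{Bar89} to capture \PSPACE{} with a
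fixed finite automaton is due to Cai and Furst \cite{CF91} and to Hertrampf et al.\
\cite{HLSVW93}. Lohrey \cite{Lohrey11} applies such leaf languages to compressed words. In
those settings the long word is produced by a grammar or a machine, which supplies the order
of enumeration. What we add is that a union of arithmetic progressions with small moduli is
enough.

On the stochastic side, Berstel and Mignotte \cite{BM76} showed how to decide whether a linear
recurrence sequence has infinitely many zeros, and Lemma~\ref{lem:periodic} is a quantitative
use of their approach. Blondel and Portier \cite{BP02} derived \NP-hardness of the Skolem
problem from periodic behavior. Almagor et al.\ \cite{AKKOW21} decide prefix-independent
$\omega$-regular properties of the signs of simple recurrence sequences. We need only the zero
pattern, which lets us treat arbitrary sequences and obtain matching bounds.

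\section{Conclusions}

Checking temporal properties of d-separation in a dynamic Bayesian network is
\PSPACE-complete, for LTL and for B\"uchi automata. The full complexity is already present in
the question whether two variables share an ancestor, and one edge of the initial slice is
enough to cause it. When the probabilities are taken into account, long-run properties remain
decidable, at the price of one exponential.

Our stochastic lower bounds use deterministic tables. It would be interesting to know whether
they persist when all probabilities are positive. Another natural question is to classify
every fixed $\omega$-regular specification by the complexity of its structural problem.

\end{document}
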